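# Equidistribution of Lagrangian states without stable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schubert's theorem that Lagrangian states equidistribute under Anosov dynamics up to the Ehrenfest time. Fourier inversion and integration by parts replace the stable foliation, its Hölder regularity and its absolute continuity. One argument covers both parts of the theorem. The original proof of the exponential rate uses two assumptions missing from its statement, and we show that the statement is false without one of them. We prove the exponential rate under these two assumptions, and convergence without either.

## 1. Statement and background

Let $M$ be a manifold of dimension $d\ge2$. Let $\mathcal H$ be a self-adjoint semiclassical pseudodifferential operator on $M$, with principal symbol $H$, Hamiltonian vector field $X$ and flow $\Phi^t$. Let $\Omega\subset T^*M$ be open, connected and invariant, with compact closure.

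Let $\psi$ be a Lagrangian state with compactly supported amplitude on a Lagrangian submanifold $\Lambda\subset\Omega$. Its principal symbol defines a smooth compactly supported density $\nu=|\sigma(\psi)|^2$ on $\Lambda$. Put $\psi_t=e^{-it\mathcal H/\hbar}\psi$, and let $A\in\Psi^0(M)$ have principal symbol $a$.

An *Anosov shell* is a compact connected regular level $\Sigma_E=H^{-1}(E)$ with an invariant splitting $T\Sigma_E=\mathbb RX\oplus E^s\oplus E^u$ such that
$$\|d\Phi^t|_{E^s}\|+\|d\Phi^{-t}|_{E^u}\|\le Ce^{-\lambda t}\qquad(t\ge0).$$
Its normalised Liouville measure is $\mu_E$. We consider the two cases of [S].

- **(i)** $\Lambda\subset\Sigma_E\subset\Omega$ for an Anosov shell $\Sigma_E$. Put $Z=\Sigma_E$.
- **(ii)** $\Omega$ is a union of Anosov shells. Put $Z=H^{-1}(I)$, where the open interval $I\Subset H(\Omega)$ contains $H(\operatorname{supp}\nu)$.

Set
$$\bar a(z)=\int a\,d\mu_{H(z)},\qquad D(t)=\Big|\langle\psi_t,A\psi_t\rangle-\int\bar a\,d\nu\Big|.$$

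Schubert's condition **(T)** is as follows. In case (i), $T\Lambda\cap E^s=0$ off a subset of codimension at least one. In case (ii), $T(\Lambda\cap\Sigma_E)\cap(E^s\oplus\mathbb RX)=0$ off such a subset of each slice. His main theorem [S, Theorem 1] asserts that (T) implies
$$D(t)\le C\hbar e^{\Gamma t}+ce^{-\gamma t}\qquad(t\ge0)\tag{1}$$
for some positive constants. For $t<0$ his bound is trivial.

We measure transversality at $z\in\Lambda$ by
$$\theta(z)=\min_{\zeta\in T_z^*Z,\ |\zeta|=1}\Big(\big\|\zeta|_{T_z\Lambda}\big\|+\big\|\zeta|_{E^s}\big\|+|\zeta(X)|\Big).$$
Thus $\theta(z)>0$ exactly when $T_z\Lambda+E^s+\mathbb RX=T_zZ$. Since $\dim E^s=d-1$, a dimension count shows that (T) implies $\nu\{\theta=0\}=0$. In case (ii) this uses the disintegration $\nu=\nu_E\otimes dE$, which is part of Schubert's statement.

### Two implicit assumptions

The proof in [S] uses two further properties.

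**(Mix)** There are $C,\gamma_0>0$ such that, on every shell in $Z$,
$$\Big|\int (u\circ\Phi^t)\,v\,d\mu_E-\int u\,d\mu_E\int v\,d\mu_E\Big|\le Ce^{-\gamma_0t}\|u\|_{C^1}\|v\|_{C^1}\qquad(t\ge0).$$

**(Pol)** There are $C,\kappa>0$ such that $\nu\{\theta<\varepsilon\}\le C\varepsilon^\kappa$ for all $\varepsilon>0$.

Schubert takes (Mix) from Liverani's theorem [L], which gives this estimate for a smooth Anosov flow preserving a contact form on a compact connected manifold. That covers contact shells in case (i). It covers Anosov geodesic flows in both cases, since their shells are rescaled copies of each other. Contrary to a remark in [S], however, a Hamiltonian flow on a shell need not be contact.

Property (Pol) is automatic if there are no tangencies on $\operatorname{supp}\nu$. It also holds if $\theta$ is bounded below by a power of the distance to a compact submanifold of positive codimension. Polynomial degeneration of this kind is assumed in [S] when a Hölder norm near the tangencies is bounded by $\varepsilon^{-\gamma'}$.

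**Theorem 1.** *In both cases (i) and (ii):*

**(A)** *Under (Mix) and (Pol), the bound (1) holds.*

**(B)** *Under (T) alone, or just $\nu\{\theta=0\}=0$, we have $D(t)\le C\hbar e^{\Gamma t}+r(t)$, where $r$ is independent of $\hbar$ and $r(t)\to0$ as $t\to\infty$.*

**(C)** *Under (T), this convergence can be arbitrarily slow, even for the Laplacian on a compact hyperbolic surface. In particular, (T) does not imply (1).*

Part (A) is Schubert's theorem with the hypotheses its proof needs. I do not prove (Mix) for general non-contact shells. That is a case of the Bowen–Ruelle conjecture, which to my knowledge remains open. See also the remarks in Section 5.

### Previous proofs and what is new

The only proof of the theorem that I know is Schubert's. It starts from the long-time Egorov theorem of Bouzouina and Robert [BR]. Following Eskin and McMullen [EM], it then thickens $\Lambda$ along stable leaves. This requires the stable manifold theorem, Hölder regularity of the foliation, and absolute continuity with a Hölder Jacobian. Case (ii) requires a second thickening and a slicing by energy.

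Anisotropic Sobolev spaces [BT, FS, DZ] offer another route on a single contact shell without tangencies. One can pair with transversal submanifolds as Dang and Rivière do [DR], and use the resonance-free strip of [NZ]. That route needs escape functions and resolvent estimates.

Our proof of (A), in Sections 2–4, needs none of these tools. The high frequencies of $a\circ\Phi^t$ are conormal to $E^s\oplus\mathbb RX$, and those of $\nu$ are conormal to $\Lambda$. By transversality only low frequencies interact, and these decay by mixing.

This pairing principle is Hörmander's [H, §8.2]. Lemma 3 is an elementary form of the radial estimates of [DZ], using Fourier cones as Baladi and Tsujii do [BT]. The simplification is that a single recursion, (7) below, suffices for both cases, tangencies included.

Parts (B) and (C) are, to my knowledge, new. They are not needed for (A). The proof of (B) quotes no mixing theorem at all.

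## 2. Reduction to the classical flow

Composition with $\Phi^t$ is bounded on $C^k(\overline\Omega)$, uniformly for $0\le t\le1$. By the group law,
$$\|b\circ\Phi^t\|_{C^k}\le C_ke^{\Gamma_kt}\|b\|_{C^k}\qquad(t\ge0).\tag{2}$$

We use two time-independent textbook formulas [Z, D]. For smooth $b$ supported in $\overline\Omega$,
$$\tfrac i\hbar[\mathcal H,\operatorname{Op}(b)]=\operatorname{Op}(Xb)+O_{L^2\to L^2}(\hbar),\qquad \langle\psi,\operatorname{Op}(b)\psi\rangle=\int b\,d\nu+O(\hbar).\tag{3}$$
The second is the stationary phase formula that characterises $\nu$. Likewise $\|\psi\|^2=\nu(\Lambda)+O(\hbar)$. The errors in (3) are linear and continuous in $b$. By uniform boundedness they are $O(\hbar\|b\|_{C^k})$ for some $k$.

**Lemma 2.** *There is $\Gamma>0$ such that $\langle\psi_t,A\psi_t\rangle=\int a\circ\Phi^t\,d\nu+O(\hbar e^{\Gamma t})$ for $t\ge0$.*

*Proof.* This is the usual Duhamel argument. Put $\Gamma=\Gamma_k$. For $b\in C_c^\infty(\Omega)$, (2) and (3) give
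$$\frac d{ds}\langle\psi_s,\operatorname{Op}(b\circ\Phi^{t-s})\psi_s\rangle=O(\hbar e^{\Gamma(t-s)}).$$
Integrate over $[0,t]$ and apply the second formula in (3) to $b\circ\Phi^t$. This proves the lemma for $A=\operatorname{Op}(b)$.

For general $A$, take a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $Z$, and put $Q=1-\operatorname{Op}(\chi)$. Then $A-Q^*AQ=\operatorname{Op}((2\chi-\chi^2)a)+O(\hbar)$. Hence
$$\langle\psi_t,A\psi_t\rangle=\int a\circ\Phi^t\,d\nu+\langle Q\psi_t,AQ\psi_t\rangle+O(\hbar e^{\Gamma t}).$$
Taking $A=1$ gives $\|Q\psi_t\|^2=O(\hbar e^{\Gamma t})$. This bounds the middle term for every $A$. ∎

## 3. The frequencies of $f\circ\Phi^t$

Let $n=\dim Z$. On $\overline Z$ the Anosov splitting is continuous and its constants can be chosen uniformly. These are standard consequences of the cone criterion [KH], and are all the hyperbolic theory we use.

Let $K\subset Z$ be a compact union of shells containing $\operatorname{supp}\nu$. Let $f\in C^\infty(Z)$ be supported in $K$, and put $f_t=f\circ\Phi^t$.

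Cover $K$ by finitely many relatively compact charts in which $X=\partial/\partial z_1$. We measure covectors in the Euclidean norm of the chart in use. Write $|\eta|_s$ for the norm of the restriction of $\eta$ to $E^s$.

**Linear estimates.** Let $t\ge0$, let $\eta$ be a covector at $\Phi^tz$, and put $\zeta=\eta\circ d\Phi^t(z)$. There is a constant $C_0\ge1$ such that
$$|\zeta|_s\le C_0e^{-\lambda t}|\eta|,\qquad |\eta|\le C_0|\eta|_s+C_0(1+t)|\zeta|.\tag{4}$$

The first inequality is stable contraction. For the second, put $\eta^r=\zeta\circ d\Phi^{-r}$ for $0\le r\le t$. The restriction of $\eta^r$ to $\mathbb RX\oplus E^u$ is $O(|\zeta|)$, and its restriction to $E^s$ is $O(e^{-\lambda(t-r)}|\eta|_s)$. Taking $r=t$ settles case (i).

In case (ii) one direction remains. Choose a vector field $Y$ with $YH=1$. Then $[X,Y]$ is tangent to the shells, and $\frac d{dr}\eta^r(Y)=\eta^r([X,Y])$. Integrating the preceding bounds proves (4).

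**Cones.** Fix $0<\delta\le1/(6C_0)$. Keeping the same coordinates, cover $K$ by finitely many boxes $B_j$ so small that, for each $\xi\in\mathbb R^n$, the number $|\xi|_s$ varies by at most $\delta|\xi|$ over $B_j$. Let $\mathcal C_j$ be the set of $\xi$ with $|\xi|_s\ge2\delta|\xi|$ at the centre of $B_j$. Throughout $B_j$,
$$|\xi|_s\ge\delta|\xi|\quad(\xi\in\mathcal C_j),\qquad |\eta|_s\le3\delta|\eta|\quad(\eta\notin\mathcal C_j).\tag{5}$$
Combining this with (4), we get
$$|\eta|\le2C_0(1+t)|\zeta|\qquad\text{if }\Phi^tz\in B_j\text{ and }\eta\notin\mathcal C_j.\tag{6}$$

Choose $\chi_j,\tilde\chi_j\in C_c^\infty(B_j)$ with $\sum\chi_j=1$ on $K$ and $\tilde\chi_j=1$ on $\operatorname{supp}\chi_j$. Let $F_j^t$ be the Fourier transform of $\chi_jf_t$, normalised so that
$$f_t(z)=\sum_j\tilde\chi_j(z)\int F_j^t(\eta)e^{i\eta\cdot z}\,d\eta.$$
Since $\|f_t\|_\infty=\|f\|_\infty$, the functions $F_j^t$ are bounded uniformly in $t$. Put
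$$G_j=\mathcal C_j\cup\{\eta:|\eta_1|\ge|\eta|^{1/2}\}.$$

**Lemma 3.** *For every $N$, uniformly in $t\ge0$ and $R\ge1$,*
$$\int_{G_j\cap\{|\eta|\ge R\}}|F_j^t(\eta)|\,d\eta\le C_NR^{-N}.$$

*Proof.* The derivatives $X^kf_t=(X^kf)\circ\Phi^t$ are bounded uniformly in $t$. Hence $|\eta_1|^k|F_j^t(\eta)|\le C_k$ for every $k$. This handles the region $|\eta_1|\ge|\eta|^{1/2}$.

For the cones, put
$$S(t,R)=\max_j\|F_j^t\|_{L^2(\mathcal C_j\cap\{|\eta|\ge R\})}.$$
By Cauchy–Schwarz on dyadic annuli, it suffices to prove $S(t,R)\le C_NR^{-N}$ for all large $N$.

Fix $T>0$ with $4C_0^2(1+T)e^{-\lambda T}<\delta/2$. We claim that
$$S(t+T,R)\le L\,S(t,2R)+C_NR^{-N},\tag{7}$$
with $L$ independent of $N$, $t$ and $R$. Granting this, take $2^N\ge2L$. Then $S_N(t)=\sup_{R\ge1}R^NS(t,R)$ satisfies
$$S_N(t+T)\le\tfrac12S_N(t)+C_N.$$
It is bounded on $[0,T]$ because $f$ is smooth. It is therefore bounded for all $t\ge0$, as required.

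To prove (7), write
$$F_l^{t+T}(\xi)=\sum_j\int I_{lj}(\xi,\eta)F_j^t(\eta)\,d\eta,$$
where
$$I_{lj}(\xi,\eta)=(2\pi)^{-n}\int e^{i(\eta\cdot\Phi^Tz-\xi\cdot z)}\chi_l(z)\tilde\chi_j(\Phi^Tz)\,dz.$$
The operator with kernel $I_{lj}$ is a cut-off change of variables conjugated by the Fourier transform, so it is bounded on $L^2$. Thus the frequencies $\eta\in\mathcal C_j$ with $|\eta|\ge2R$ contribute at most $L\,S(t,2R)$.

Now let $\xi\in\mathcal C_l$ with $|\xi|\ge R$, and suppose that $\eta\notin\mathcal C_j$ or $|\eta|<2R$. The gradient of the phase is $\zeta-\xi$, where $\zeta=\eta\circ d\Phi^T(z)$.

Suppose $|\zeta-\xi|\le\delta|\xi|/2$. Then $|\eta|\le4C_0(1+T)|\xi|$, by (6) in the first alternative and trivially in the second. By (5) and (4),
$$\tfrac\delta2|\xi|\le|\zeta|_s\le4C_0^2(1+T)e^{-\lambda T}|\xi|,$$
which contradicts the choice of $T$.

So $|\zeta-\xi|>\delta|\xi|/2$. Since also $|\eta|\le C_T|\zeta|$, we have $|\zeta-\xi|\ge c(|\xi|+|\eta|)$. Integration by parts gives
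$$|I_{lj}(\xi,\eta)|\le C_N(|\xi|+|\eta|)^{-N-2n}.$$
As $F_j^t$ is bounded, these frequencies contribute $O(R^{-N})$ to the $L^2$ norm over $\mathcal C_l\cap\{|\xi|\ge R\}$. This proves (7). ∎

## 4. Integration over $\Lambda$, and proof of (A)

Using Liouville volume on $Z$, define
$$m(t)=\sup\Big\{\Big|\int_Zf_s\,b\,d\mathrm{vol}\Big|:\ s\ge t,\ \|b\|_{C^1}\le1\Big\}.$$

**Proposition 4.** *There are $C,P>0$ such that, whenever $e^{-\lambda t/4}\le\varepsilon\le1$,*
$$\Big|\int f_t\,d\nu\Big|\le C\big(\nu\{\theta<\varepsilon\}+\varepsilon+\varepsilon^{-P}m(t/2)\big).$$

*Proof.* We may assume $\varepsilon$ is small. Define $\tau$ by $e^{-\lambda\tau}=\varepsilon^2$, so that $\tau\le t/2$. By (2), the derivatives of $\Phi^\tau$ of any fixed order are bounded by a power of $1/\varepsilon$. Put $\Lambda_\varepsilon=\operatorname{supp}\nu\cap\{\theta\ge\varepsilon\}$.

*A nonstationary phase.* Suppose that $z\in\Lambda_\varepsilon$, $\Phi^\tau z\in B_j$, $\eta\notin G_j$ and $|\eta|\ge\varepsilon^{-4}$. By (4) and (6), the covector $\zeta=\eta\circ d\Phi^\tau(z)$ satisfies
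$$|\zeta|_s\le C_0\varepsilon^2|\eta|,\qquad|\zeta(X)|=|\eta_1|\le\varepsilon^2|\eta|,\qquad|\zeta|\ge\frac{|\eta|}{2C_0(1+\tau)}.$$
Since $\tau=O(\log(1/\varepsilon))$, the definition of $\theta$ gives
$$\big\|\zeta|_{T_z\Lambda}\big\|\ge\Big(\frac{c\,\varepsilon}{1+\tau}-C\varepsilon^2\Big)|\eta|\ge2\varepsilon^2|\eta|.$$

The left side is the size of the gradient on $\Lambda$ of the phase $z\mapsto\eta\cdot\Phi^\tau z$. Fix $p$ large. By the $C^2$ bound on $\Phi^\tau$, this gradient is still at least $\varepsilon^2|\eta|$ at every $z\in\Lambda$ within distance $\varepsilon^p$ of $\Lambda_\varepsilon$ with $\Phi^\tau z\in\operatorname{supp}\tilde\chi_j$.

Mollifying an indicator function gives a smooth $w:\Lambda\to[0,1]$ that equals $1$ on $\Lambda_\varepsilon$, is supported in its $\varepsilon^p$-neighbourhood, and has $\|w\|_{C^k}\le C_k\varepsilon^{-pk}$. Replacing $\nu$ by $w\nu$ changes $\int f_t\,d\nu$ by at most $\|f\|_\infty\,\nu\{\theta<\varepsilon\}$.

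*The pairing.* Fourier inversion for $f_{t-\tau}$ gives
$$\int f_t\,w\,d\nu=\sum_j\int F_j^{t-\tau}(\eta)J_j(\eta)\,d\eta,\qquad J_j(\eta)=\int e^{i\eta\cdot\Phi^\tau z}\tilde\chi_j(\Phi^\tau z)\,w(z)\,d\nu(z).$$
The $J_j$ are uniformly bounded. Integrating by parts $n+1$ times gives, for some fixed $q\ge3$,
$$|J_j(\eta)|\le C\varepsilon^{-q}|\eta|^{-n-1}\qquad(\eta\notin G_j,\ |\eta|\ge\varepsilon^{-4}).$$

Put $R=\varepsilon^{-q-1}$ and split the $\eta$-integral into three parts.

- The part with $|\eta|\ge R$ and $\eta\in G_j$ is $O(1/R)=O(\varepsilon)$, by Lemma 3.
- The part with $|\eta|\ge R$ and $\eta\notin G_j$ is $O(\varepsilon^{-q}/R)=O(\varepsilon)$.
- The part with $|\eta|<R$ is $O(R^{n+1}m(t/2))$, because $|F_j^{t-\tau}(\eta)|\le C(1+|\eta|)\,m(t/2)$ by the definition of $m$.

This proves the proposition with $P=(q+1)(n+1)$. ∎

**Proof of Theorem 1(A).** In case (i), take $f=a-\bar a$. In case (ii), take $f=g(H)(a-\bar a)$, where $g\in C_c^\infty(I)$ equals $1$ on $H(\operatorname{supp}\nu)$. Then $f$ has mean zero on each shell, and Lemma 2 gives
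$$D(t)\le C\hbar e^{\Gamma t}+\Big|\int f_t\,d\nu\Big|.\tag{8}$$
By (Mix), $m(t)\le Ce^{-\gamma_0t}$. Apply Proposition 4 with $\varepsilon=e^{-\beta t}$, where $\beta=\min\{\lambda/4,\gamma_0/(4P)\}$. With (Pol), all three terms decay exponentially. ∎

## 5. Convergence on every Anosov shell: proof of (B)

Lemma 3 also proves mixing. The result is classical, being a consequence of the Anosov alternative; see [Le, Appendix A] for a microlocal proof of that alternative. The idea of comparing forward and backward weak limits comes from Coudène [C].

**Proposition 5.** *If $f$ is smooth with mean zero on an Anosov shell, then $f_t\to0$ weakly in $L^2(\mu_E)$ as $t\to\infty$.*

*Proof.* We may take $f$ real. Every sequence tending to $+\infty$ has a subsequence $t_k$ along which the unitary operators $u\mapsto u\circ\Phi^{t_k}$ converge weakly to an operator $V$. We must show that $Vf=0$.

The operator $V$ commutes with the flow, and hence with $V^*$. Put $h=V^*Vf=VV^*f$. For every $s\in\mathbb R$, as weak limits,
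$$h\circ\Phi^s=\lim_l\lim_kf_{s+t_k-t_l}=\lim_k\lim_lf_{s+t_k-t_l}.$$
The first expression uses positive times and the second negative times. By Fatou's lemma, $h\circ\Phi^s$ satisfies the bounds of Lemma 3 both for the flow and for its reverse, uniformly in $s$.

Use the same boxes for both directions and take $\delta$ small. Since $|\eta|\le C(|\eta|_s+|\eta|_u+|\eta_1|)$, (5) shows that the two versions of $G_j$ cover all large frequencies. Thus $h$ is smooth, and the functions $h\circ\Phi^s$ are uniformly bounded in $C^1$.

For $v\in E^s$, it follows that
$$dh(v)=d(h\circ\Phi^{-s})(d\Phi^sv)\to0\qquad(s\to\infty).$$
So $dh$ vanishes on $E^s$, and likewise on $E^u$.

If $h$ were not constant, Sard's theorem would give a nonempty regular level set. This would be a closed manifold with tangent bundle $E^s\oplus E^u$, transversal to $X$ in $\Sigma_E$. The symplectic form $\omega$ of $T^*M$ would be nondegenerate on it. Then $\omega^{d-1}$ would be an exact volume form, contradicting Stokes' theorem.

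So $h$ is constant, and $\|Vf\|^2=\langle h,f\rangle=0$. ∎

**Proof of Theorem 1(B).** Take $f$ as in (8). Proposition 5 gives $\int_Zf_t\,b\,d\mathrm{vol}\to0$ for every continuous $b$, using dominated convergence over $E$ in case (ii). By Arzelà–Ascoli, $m(t)\to0$. Proposition 4 now yields
$$\limsup_{t\to\infty}\Big|\int f_t\,d\nu\Big|\le C\big(\nu\{\theta<\varepsilon\}+\varepsilon\big).$$
Let $\varepsilon\to0$ and use (8). ∎

**Remarks on (Mix).** Tsujii and Zhang [TZ] proved that a topologically mixing $C^\infty$ Anosov flow on a compact three-manifold mixes Hölder functions exponentially, for every equilibrium measure with Hölder potential. This includes an invariant volume. By Proposition 5, (Mix) is therefore automatic in case (i) when $d=2$.

In any dimension, a version of (1) in case (i) with constants locally uniform in $\Lambda$, $\nu$ and $a$ would itself imply (Mix). To see this, let $\hbar\to0$ and integrate over a local foliation of $\Sigma_E$ by Lagrangians transversal to $E^s$.

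## 6. Condition (T) gives no rate: proof of (C)

Fix any positive function $\rho$ with $\rho(t)\to0$. Let $M$ be a compact oriented hyperbolic surface, $\mathcal H=-\hbar^2\Delta/2$ and $\Omega=\{1/4<H<1\}$. Identify $\Sigma_{1/2}$ with $\pi_1(M)\backslash\mathrm{PSL}_2(\mathbb R)$. Near a periodic point $z_0$, use the coordinates
$$(x,u,y)\mapsto z_0\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}e^{y/2}&0\\0&e^{-y/2}\end{pmatrix}.$$
Here $X=\partial_y$ and $E^s=\mathbb R\partial_x$. Points with $u=0$ converge to the closed orbit of $z_0$. Choose $a\in C_c^\infty(T^*M)$ real, equal to $1$ on that orbit, with mean zero on the shell.

For a small smooth function $\varphi$, the surface $\Lambda_\varphi=\{u=\varphi(x)\}$ is tangent to $X$, and hence Lagrangian. It is tangent to $E^s$ exactly where $\varphi'(x)=0$. Give it the density $\nu_\varphi=b(x,y)^2\,dx\,dy$, where $b$ is a fixed bump function with $b(0,0)\ne0$. Since $\Lambda_\varphi$ is contractible, this is the density of a Lagrangian state. Put
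$$\mathcal I(\varphi,t)=\int a\circ\Phi^t\,d\nu_\varphi.$$
For fixed $t$, this depends continuously on $\varphi$.

Take $x_k\downarrow0$ and smooth functions $g_k$ that vanish on $[-x_k,x_k]$ and have $g_k'>0$ elsewhere. We choose small $c_k>0$ inductively, and write $\varphi_k=\sum_{l\le k}c_lg_l$.

The part of $\Lambda_{\varphi_k}$ with $|x|\le x_k$ converges to the closed orbit. On the rest, $\nu_{\varphi_k}$ is a limit in total variation of smooth densities supported in $\{\theta>0\}$. By Propositions 4 and 5, its contribution tends to zero. Hence
$$\lim_{t\to\infty}\mathcal I(\varphi_k,t)=\nu_{\varphi_k}\{|x|\le x_k\}>0.$$
Choose $t_k\ge k$ with $\mathcal I(\varphi_k,t_k)>2k\rho(t_k)$. Then take the later coefficients so small that $\varphi=\sum c_lg_l$ converges in $C^\infty$ and
$$\mathcal I(\varphi,t_k)\ge k\rho(t_k)\qquad\text{for every }k.$$

We have $\varphi'(x)>0$ for $x\ne0$. The tangency set of $\Lambda_\varphi$ is therefore the curve $\{x=0\}$, and (T) holds. But Lemma 2 gives
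$$\lim_{\hbar\to0}D(t_k)\ge k\rho(t_k).$$
So no bound $D(t)\le C\hbar e^{\Gamma t}+c\rho(t)$ is possible in case (i).

For case (ii), take $a$ homogeneous of degree zero on $\Omega$. Replace $\Lambda_\varphi$ by the cone in $\Omega$ over the Legendrian curve through $z_0$ in $\Lambda_\varphi$. This cone is Lagrangian. The curve is parametrised by $x$ and is tangent to $E^s\oplus\mathbb RX$ exactly where $\varphi'=0$. The same construction applies, with the logarithm of the radial variable in place of $y$. ∎
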